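\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Sym}{Sym}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

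\title{The topological classification of spaces of persistence diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify spaces of persistence diagrams up to homeomorphism.
For every $p\in[1,\infty]$, the complete space of classical diagrams with the $p$-Wasserstein distance is homeomorphic to Hilbert space.
For diagrams on a pair $(X,A)$, with $X$ a finite-dimensional complete separable length space, we determine exactly when the bottleneck distance gives a Hilbert manifold.
The criterion involves the persistent homology of the offsets of $A$, and a linear version of it gives a Hilbert manifold for every $p$.
Under these conditions we prove a Dold--Thom theorem and deduce that the homology of $(X,A)$ is a complete topological invariant of the space of diagrams.
For finite $p$, Steenrod squares show that a linear condition is unavoidable: there is a topological sphere in $\R^3$ whose space of diagrams is a manifold only for $p=\infty$.
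Finally, classical diagrams admit continuous means, but for $p>1$ no mean is stable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A persistence diagram on a metric pair $(X,d,A)$ is a countable multiset of points of $X\setminus A$. Two diagrams are compared by matching their points to each other or to $A$.
One-parameter persistent homology produces diagrams on the half-plane $\R^2_{\leq}$, with $A$ the diagonal $\Delta$. Other forms of persistence produce other pairs.
For each $p\in[1,\infty]$ there is a Wasserstein distance $W_p$ on the set $D(X,A)$ of finite diagrams. When $X$ is complete, the completion of $D(X,A)$ is a space $\oD_p(X,A)$ of countable diagrams.

Bubenik and Hartsock \cite{BH} showed that, under suitable hypotheses, $\oD_p(X,A)$ is Polish, nowhere locally compact, not $\sigma$-compact, infinite dimensional and contractible.
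Hilbert space $\ell_2$ has all of these properties, but so do many other spaces.
They also found a path connected $X$ whose space of diagrams is not path connected.
This leaves three basic questions. Which topological spaces are these? What do they remember about $(X,A)$? Do they depend on $p$?

\subsection*{Our contributions}

Throughout, $X$ is a complete separable length space whose metric is finite and separates points, and $A$ is a closed subset with $\emptyset\ne A\ne X$.
Let $A^\delta=\{x : d(x,A)<\delta\}$. Homology is singular and has integer coefficients unless others are shown. Put
\[
 \check H_k(X,A)=\varprojlim_{\delta\to0}H_k(X,A^\delta).
\]
For compact polyhedral pairs this is $H_k(X,A)$.
We call $(X,A)$ \emph{tame} (Definition~\ref{def:tame}) if there is a nondecreasing function $\omega(t)\ge t$, tending to $0$ with $t$, such that the maps
\[
 H_*(A^\delta,A^\eta)\to H_*(A^{\omega(\delta)},A^{\omega(\eta)})
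\]
vanish for all small $0<\eta\le\delta$. We call it \emph{linearly tame} if one can take $\omega(t)=Ct$.
Informally, linear tameness says that in the barcode of the filtration $(A^\delta)$, the bars with a small positive endpoint have a bounded ratio of death to birth.
A \emph{Hilbert manifold} is a separable metrizable space locally homeomorphic to $\ell_2$, and ANR stands for absolute neighborhood retract.

We begin with the spaces most used in data analysis. Let $\ell_2^f\subset\ell_2$ consist of the sequences of finite support.

\begin{theorem*}[Theorem~\ref{thm:classical}]
For every $p\in[1,\infty]$ there is a homeomorphism from $\oD_p(\R^2_\leq,\Delta)$ onto $\ell_2$ that carries $D(\R^2_\leq,\Delta)$ onto $\ell_2^f$.
\end{theorem*}

For general pairs, the local structure is governed by the persistent homology of the pair itself.

\begin{theorem*}[Theorem~\ref{thm:criterion}, Corollary~\ref{cor:compact}]
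Let $X\setminus A$ be finite dimensional.
Then $\oD_\infty(X,A)$ is a Hilbert manifold if and only if $X\setminus A$ is an ANR and $(X,A)$ is tame.
If in addition $(X,A)$ is linearly tame, then $\oD_p(X,A)$ is a Hilbert manifold for every $p$.

In particular, for a compact subset $A$ of a Riemannian manifold $X$, the space $\oD_\infty(X,A)$ is a Hilbert manifold if and only if the \v Cech cohomology of $A$ is finitely generated.
\end{theorem*}

These manifolds can be classified completely.

\begin{theorem*}[Theorems~\ref{thm:main} and~\ref{thm:criterion}]
Each of the manifolds above is connected and satisfies $\pi_k(\oD_p(X,A))\cong\check H_k(X,A)$ for all $k\ge1$.
Two of them, $\oD_p(X,A)$ and $\oD_q(X',A')$, are homeomorphic if and only if $\check H_k(X,A)\cong\check H_k(X',A')$ for all $k\geq 1$.
\end{theorem*}

For finite $p$, the topology of the space of diagrams detects metric information that the bottleneck distance misses.

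\begin{theorem*}[Theorem~\ref{thm:obstruction}, Example~\ref{ex:chambers}]
Let $X\setminus A$ be finite dimensional and $p<\infty$. If $\oD_p(X,A)$ is an ANR, then the mod $2$ homology of the offsets of $A$ satisfies a linear vanishing condition in all degrees $k\ge2$.
There is a topological $2$-sphere $A\subset\R^3$ for which $\oD_p(\R^3,A)$ is a Hilbert manifold if $p=\infty$ and is not an ANR if $p<\infty$.
\end{theorem*}

For finite $p$ our necessary and sufficient conditions do not coincide, since the necessary one says nothing about degree one or odd torsion.

Statistical applications call for a way to average diagrams. A \emph{mean} is a continuous symmetric map $\mu$ of two variables with $\mu(\alpha,\alpha)=\alpha$.

\begin{proposition*}[Proposition~\ref{prop:means}]
The space $\oD_p(\R^2_\leq,\Delta)$ has a mean for every $p$. If $p>1$, then every mean sends some arbitrarily close pairs of diagrams arbitrarily far from both.
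\end{proposition*}

\subsection*{Related work}

Completeness, separability and compactness for classical diagrams were studied by Mileyko, Mukherjee and Harer \cite{MMH}, Blumberg et al.\ \cite{BGMP}, and Perea, Munch and Khasawneh \cite{PMK}.
Diagrams on metric pairs were introduced by Bubenik and Elchesen \cite{BE} and studied by Che et al.\ \cite{CGGM} and in \cite{BH}.
We reuse two ideas from \cite{BH}. The first is to apply a homotopy to each point of a diagram, with a linear bound near $A$ when $p<\infty$. The second is to escape from compact sets by adding many copies of a point near $A$.

The closest earlier result that we know is due to Kiosak, Savchenko and Zarichnyi \cite{KSZ}. They described the space of finite classical diagrams with a direct limit topology, which is finer than the metric topologies, and proposed bringing infinite-dimensional manifolds into the subject.
The description of finite diagrams by symmetric products appears there and in \cite{MV}.
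Our homeomorphisms contrast with the results of \cite{BW,MV,Wa}, by which classical diagrams do not coarsely embed into Hilbert space for $p>2$.

The computation of homotopy groups extends the theorem of Dold and Thom \cite{DT} to completed symmetric products, and relies on it. Almgren's theorem on integral cycle groups \cite{Al} is an earlier metric version.
Our use of Toru\'nczyk's characterization of Hilbert manifolds \cite{To} follows a pattern familiar from hyperspaces \cite{Cu}.
Fr\'echet means of diagrams, which need not be unique, are studied in \cite{MMH,TMMH}. The parity argument in Proposition~\ref{prop:means} goes back to Aumann \cite{Au}.

\section{Persistence diagrams, symmetric products and retracts}

This section fixes notation and states the results that we quote. We write $I=[0,1]$.

\subsection{Spaces of persistence diagrams}

Let $\rho(x)=d(x,A)$, $\Omega=X\setminus A$, and $\Omega^\delta=A^\delta\setminus A$ for $\delta\in(0,\infty]$.
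A \emph{diagram} is a countable formal sum $\alpha=\sum_i x_i$ of points of $\Omega$, called its \emph{dots}. Summands in $A$ are permitted and count as $0$.
Let $\norm{\alpha}_p=\norm{(\rho(x_i))_i}_p$, and let $\ell_\delta(\alpha)$ be the sum of the dots of $\alpha$ in $\Omega^\delta$.
For $p<\infty$, the set $\oD_p(X,A)$ consists of the diagrams with $\norm\alpha_p<\infty$. The set $\oD_\infty(X,A)$ consists of those with finitely many dots outside each $A^\delta$. The metric is
\[
 W_p(\alpha,\beta)=\inf\Big\{\norm{(d(x_i,y_i))_i}_p : \alpha=\sum_i x_i,\ \beta=\sum_i y_i,\ x_i,y_i\in X\Big\}.
\]
We abbreviate $(\oD_p(X,A),W_p)$ to $\D_p$. It is complete and separable \cite[Section 6]{BH}.
We have $W_p(\alpha,0)=\norm\alpha_p$, $W_\infty\le W_p$, and
\begin{equation}\label{eq:sum}
 \norm[\Big]{\sum_i\alpha_i}_p=\norm{(\norm{\alpha_i}_p)_i}_p,\qquad
 W_p\Big(\sum_i\alpha_i,\sum_i\beta_i\Big)\le\norm{(W_p(\alpha_i,\beta_i))_i}_p .
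\end{equation}
In particular, $\D_p$ is a commutative topological monoid.

\begin{lemma}\label{lem:split}
Let $\alpha\in\D_p$ and $\eps>0$.
\begin{enumerate}[(a)]
\item We can write $\alpha=x_1+\dots+x_m+\alpha'$ with $x_i\in\Omega$ and $\norm{\alpha'}_p<\eps$.
\item If $\alpha=x_1+\dots+x_m+\alpha'$ and $W_p(\alpha,\beta)<\theta$, then $\beta=y_1+\dots+y_m+\beta'$ with $y_i\in X$, $d(x_i,y_i)<\theta$ and $W_p(\alpha',\beta')<\theta$.
\item There is a $\delta>0$ such that $\norm{\ell_\delta(\beta)}_p<\eps$ whenever $W_p(\alpha,\beta)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $\D_p$. For (b), take a matching of cost less than $\theta$ and let $y_i$ be the partner of $x_i$.
For (c), apply (a) with $\eps/2$ and (b) with $\theta=\delta=\frac12\min(\eps,\rho(x_1),\dots,\rho(x_m))$. Then $\rho(y_i)>\delta$, so $\ell_\delta(\beta)$ is part of $\beta'$.
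\end{proof}

\subsection{Sums of maps}

A \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(t)\ge t$ and $\lim_{t\to0}\omega(t)=0$.
For $p<\infty$, a \emph{$p$-modulus} is a modulus of the form $\omega(t)=Ct$. An \emph{$\infty$-modulus} is any modulus.

\begin{lemma}\label{lem:add}
Let $T$ be a metric space, $r\in(0,\infty]$, and $\omega$ a $p$-modulus. Let $f:\Omega^r\times T\to\D_p$ be continuous with $\norm{f(x,t)}_p\le\omega(\rho(x))$.
For $\alpha=\sum_ix_i\in\D_p$ with all dots in $\Omega^r$, put $\bar f(\alpha,t)=\sum_if(x_i,t)$.
Then $\bar f$ is a continuous map into $\D_p$, and $\norm{\bar f(\alpha,t)}_p\le\omega(\norm\alpha_p)$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:sum}. For each $\delta>0$ only finitely many $i$ have $\omega(\rho(x_i))\ge\delta$, so $\bar f(\alpha,t)\in\D_p$ also when $p=\infty$.
With the notation of Lemma~\ref{lem:split}(a,b), and $\theta$ small,
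\[
 W_p(\bar f(\alpha,t),\bar f(\beta,t'))\le\sum_{i=1}^mW_p(f(x_i,t),f(y_i,t'))+\omega(\eps)+\omega(\eps+\theta).
\]
Continuity follows by choosing first $\eps$ and then $\theta$ small, and $t'$ close to $t$.
\end{proof}

\subsection{Symmetric products}

By a \emph{complex} we mean the realization of a pointed simplicial set. Products of complexes carry the compactly generated topology.
For a complex $L$, let $\SP^mL=L^m/S_m$, and let $\SP L=\bigcup_m\SP^mL$, where the inclusions add the base point.
These are again complexes. A pointed map from $L$ to a commutative topological monoid extends to a continuous homomorphism on $\SP L$, and the same holds for pointed homotopies.

\begin{theorem}[{Dold--Thom \cite{DT}, Dold--Puppe \cite[Section 12]{DP}}]\label{thm:DT}
For connected complexes $L'\subset L$ and $k\ge1$ there are natural isomorphisms $\pi_k(\SP L)\cong H_k(L)$ and $\pi_k(\SP L,\SP L')\cong H_k(L,L')$.
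The inclusion $\SP^mL\to\SP L$ induces an isomorphism on $\pi_k$ for $k<m$.
\end{theorem}

By the exact sequences of the pairs, we obtain natural bijections
\begin{equation}\label{eq:DP}
 \pi_k(\SP^mL,\SP^mL')\cong H_k(L,L'),\qquad 1\le k<m.
\end{equation}

\begin{theorem}[{\cite[Corollary 4K.7]{Hat}}]\label{thm:moore}
A path connected commutative topological monoid has the weak homotopy type of a product of Eilenberg--Mac Lane spaces.
\end{theorem}

\subsection{Retracts and Hilbert manifolds}

Our ANRs are separable and metrizable. We use the following standard facts; see \cite{Hu}.
Open subsets and retracts of ANRs are ANRs. So are Hilbert manifolds, separable convex subsets of normed spaces, and countable locally finite CW complexes.
An ANR $M$ has the homotopy type of a CW complex.
For every open cover of $M$, the identity is homotopic to a map that factors through a countable locally finite simplicial complex of dimension at most $\dim M$, with each track of the homotopy contained in a member of the cover.

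\begin{theorem}[{Hanner \cite[Theorem 7.2]{Han}}]\label{thm:hanner}
Let $M$ be a separable metric space. For $n\in\N$, let $\Gamma^n:M\times I\to M$ be a homotopy from the identity to a map that factors through an ANR.
Suppose that for every $x\in M$ and every neighborhood $V$ of $x$ there is a neighborhood $U$ of $x$ with $\Gamma^n(U\times I)\subset V$ for all large $n$. Then $M$ is an ANR.
\end{theorem}

Let $Q$ be the Hilbert cube. A family of sets is \emph{discrete} if every point has a neighborhood that meets at most one of them.

\begin{theorem}[Toru\'nczyk \cite{To}]\label{thm:torunczyk}
A complete ANR $(M,d)$ is a Hilbert manifold if and only if, for all continuous maps $f:\N\times Q\to M$ and $\eps:M\to(0,1]$, there is a continuous $g:\N\times Q\to M$ such that $d(f,g)\le\eps\circ f$ and the family $(g(\{n\}\times Q))_n$ is discrete.
\end{theorem}

\begin{theorem}[Henderson--Schori \cite{HS}]\label{thm:HS}
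Homotopy equivalent Hilbert manifolds are homeomorphic.
\end{theorem}

\section{Simplicial models for spaces of persistence diagrams}\label{sec:models}

Here we construct maps in both directions between $\D_p$ and certain infinite symmetric products. In this section $\Omega$ is assumed to be an ANR.

Let $Y=X/A$, with the metric $\min(d(x,y),\rho(x)+\rho(y))$, and let $Y^\delta=A^\delta/A$. The canonical map $Y\to\D_p$ is continuous.
Since $X$ is a length space, each $Y^\delta$ is path connected.
Let $K^\delta\subset K$ be the realizations of the singular simplicial sets of $Y^\delta\subset Y$, and let $e:K\to Y$ be the evaluation map. Each $K^\delta$ is a connected complex.
By excision, for $0<\eta\le\delta\le\infty$ and any coefficients, we may identify
\begin{equation}\label{eq:excision}
 H_k(A^\delta,A^\eta)=H_k(\Omega^\delta,\Omega^\eta)=H_k(Y^\delta,Y^\eta)=\widetilde H_k(K^\delta/K^\eta).
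\end{equation}
Our models are the complexes $Z_\delta=\SP(K/K^\delta)$.

\subsection{From diagrams to symmetric products}

Fix $\eps\in(0,\frac12]$, and cover $\Omega$ by the open balls with center $z$ and radius $\eps\rho(z)/3$.
We obtain a countable locally finite simplicial complex $P$ with $\dim P\le\dim\Omega$, maps $\varphi:\Omega\to P$ and $\psi:P\to\Omega$, and a homotopy $F$ from the identity to $\psi\varphi$ such that
\begin{equation}\label{eq:F}
 d(F(x,t),x)\le\eps\rho(x).
\end{equation}
The \emph{level} of a closed simplex $S$ of $P$ is $\lambda(S)=\max_S\rho\circ\psi$. After subdividing $P$, we may assume that $\lambda(S)\le2\min_S\rho\circ\psi$. Then
\begin{equation}\label{eq:level}
 \lambda(S)\le3\rho(x)\quad\text{whenever }\varphi(x)\in S.
\end{equation}
Order the vertices of $P$. Each $\psi|_S$ is then a singular simplex, which gives a map $\tilde\psi:P\to K$ with $e\tilde\psi=\psi$. We have $\tilde\psi(S)\subset K^\delta$ when $\lambda(S)<\delta$.

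Let $s=\tilde\psi\varphi$. By \eqref{eq:level}, $s(\Omega^{\delta/3})\subset K^\delta$. So $s$ induces a continuous map $s_\delta:Y\to K/K^\delta$ that sends $Y^{\delta/3}$ to the base point. Define a homomorphism
\[
 \sigma_\delta:\D_p\to Z_\delta,\qquad\sigma_\delta\Big(\sum_ix_i\Big)=\sum_is_\delta(x_i).
\]
Only finitely many terms on the right are nonzero.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[(a)]
\item The map $\sigma_\delta$ is continuous and factors through an ANR.
\item Let $0<\eta\le\delta\le\infty$ and $\eta'\le\delta'\le\infty$, with $3\eta\le\eta'$ and $3\delta\le\delta'$. Under \eqref{eq:excision}, the map $s_{\eta'}e:K^\delta/K^\eta\to K^{\delta'}/K^{\eta'}$ and the inclusion $(A^\delta,A^\eta)\subset(A^{\delta'},A^{\eta'})$ induce the same map in homology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:split}, diagrams near a given $\alpha$ have the form $y_1+\dots+y_m+\beta'$, with $y_i$ near $x_i$ and $\norm{\beta'}_p<\delta/3$. The image of such a diagram is $\sum_{i\le m}s_\delta(y_i)$.
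So $\sigma_\delta$ is continuous. Since $P$ is locally compact, $\sigma_\delta$ maps a neighborhood of $\alpha$ into a finite subcomplex.

Choose a countable open cover $(U_j)_{j\geq1}$ of $\D_p$ and finite subcomplexes $C_1\subset C_2\subset\cdots$ of $Z_\delta$ with $\sigma_\delta(U_j)\subset C_j$.
Let $(\theta_j)$ be a locally finite partition of unity subordinate to this cover.
Then $(\sigma_\delta,\sum_jj\theta_j)$ maps $\D_p$ continuously into the telescope $\bigcup_jC_j\times[j,\infty)$. The telescope is a countable locally finite CW complex, and it projects to $Z_\delta$.

(b) By \eqref{eq:excision}, it suffices to compare $es$ with the inclusion as maps $(\Omega^\delta,\Omega^\eta)\to(Y^{\delta'},Y^{\eta'})$. By \eqref{eq:F}, $F$ is a homotopy of pairs between them.
\end{proof}

\subsection{Collapses}

To go back, we must remove the dots near $A$ in a continuous way. We allow a single dot to become a whole diagram while it is being removed. This freedom is what will reduce the problem to homology.

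\begin{definition}
A \emph{collapse} in $\D_p$, with radius $r>0$ and modulus $\omega$, is a continuous map $h:\Omega^r\times I\to\D_p$ such that
\[
 h(x,0)=x,\qquad h(x,1)=0,\qquad\norm{h(x,t)}_p\le\omega(\rho(x)).
\]
It is a \emph{$p$-collapse} if $\omega$ is a $p$-modulus.
\end{definition}

A collapse extends continuously by $0$ to $Y^r\times I$.
Fix a continuous $\chi:[0,\infty)\to I$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eta<r/2$, define a continuous map $h_\eta:Y\times I\to\D_p$ by
\[
 h_\eta(y,t)=\begin{cases}h\big(y,t\chi(\rho(y)/\eta)\big),&\rho(y)<r,\\ y,&\rho(y)\ge2\eta.\end{cases}
\]
The map $z\mapsto h_\eta(e(z),1)$ vanishes on $K^\eta$. It therefore induces a continuous homomorphism
\[
 \tau_\eta:Z_\eta\to\D_p .
\]

\begin{lemma}\label{lem:composites}
\begin{enumerate}[(a)]
\item If $\omega(2\eta)<\delta/3$, then $\sigma_\delta\tau_\eta=\SP(s_\delta e):Z_\eta\to Z_\delta$.
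\item If $h$ is a $p$-collapse, then there is a homotopy $\Gamma$ from the identity of $\D_p$ to $\tau_\eta\sigma_\eta$ that fixes $0$ and satisfies
\begin{equation}\label{eq:small}
 W_p(\Gamma(\beta,t),\beta)\le\eps\norm\beta_p+2\omega\big(2\norm{\ell_{4\eta}(\beta)}_p\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to check that $\sigma_\delta(h_\eta(y,1))=s_\delta(y)$ for $y\in Y$. If $\rho(y)\ge2\eta$, then $h_\eta(y,1)=y$. Otherwise $y$ and all dots of $h_\eta(y,1)$ lie in $Y^{\delta/3}$, and both sides vanish.

(b) Let $f(x,t)=h_\eta(F(x,t),t)$. Then $f(x,0)=x$, $f(x,1)=\tau_\eta\sigma_\eta(x)$, and $\norm{f(x,t)}_p\le\omega(2\rho(x))$. Take $\Gamma=\bar f$, as in Lemma~\ref{lem:add}.
If $\rho(x)\ge4\eta$, then $\rho(F(x,t))\ge2\eta$ and so $f(x,t)=F(x,t)$. By \eqref{eq:sum} and \eqref{eq:F}, these dots contribute at most $\eps\norm\beta_p$ to the distance.
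The remaining dots form $\gamma=\ell_{4\eta}(\beta)$, and they contribute at most $\norm\gamma_p+\omega(2\norm\gamma_p)$.
\end{proof}

\section{Hilbert manifolds of persistence diagrams}

We now classify the spaces that have a $p$-collapse. No assumption on dimension is needed here.

\begin{theorem}[\textbf{Classification}]\label{thm:main}
Let $p\in[1,\infty]$. Assume that $X\setminus A$ is an ANR and that $(X,A)$ has a $p$-collapse.
\begin{enumerate}[(a)]
\item $\oD_p(X,A)$ is a connected Hilbert manifold.
\item $\pi_k(\oD_p(X,A))\cong\check H_k(X,A)$ for all $k\ge1$.
\item If $(X',A')$ and $q$ satisfy the same hypotheses, then $\oD_p(X,A)$ and $\oD_q(X',A')$ are homeomorphic if and only if $\check H_k(X,A)\cong\check H_k(X',A')$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Absolute neighborhood retracts}

\begin{proposition}\label{prop:anr}
If $\Omega$ is an ANR and there is a $p$-collapse, then $\D_p$ is an ANR.
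\end{proposition}

\begin{proof}
For large $n$, carry out the constructions of Section~\ref{sec:models} with $\eps=\eta=1/n$, and let $\Gamma^n$ be the homotopy of Lemma~\ref{lem:composites}(b).
Its final map factors through an ANR by Lemma~\ref{lem:sigma}(a).
By \eqref{eq:small} and Lemma~\ref{lem:split}(c), the sequence $(\Gamma^n)$ satisfies the hypothesis of Theorem~\ref{thm:hanner}.
\end{proof}

For the converse direction, let $B_t=\{\alpha\in\D_p:\norm\alpha_p\le t\}$.

\begin{lemma}\label{lem:converse}
Suppose that $\D_p$ is an ANR. Then $\Omega$ is an ANR. Moreover, there are $r\in(0,1]$, a modulus $\omega$, and a homotopy $\Lambda:B_r\times I\to B_1$ from the inclusion to the constant map $0$ with $\norm{\Lambda(\alpha,t)}_p\le\omega(\norm\alpha_p)$.
In particular, $\Lambda$ restricts to a collapse in $\D_p$ with radius $r$ and modulus $\omega$.
\end{lemma}

\begin{proof}
Consider the diagrams of the form $x+\alpha'$ with $\norm{\alpha'}_\infty<\rho(x)$. By Lemma~\ref{lem:split}(b) they form an open set, on which $x+\alpha'\mapsto x$ is continuous. Thus $\Omega$ is a retract of an open subset of $\D_p$.

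Next, put $\Lambda(\alpha,0)=\alpha$ and $\Lambda(\alpha,1)=\Lambda(0,t)=0$. This defines $\Lambda$ on a closed subset of $\D_p\times I$, so it extends to a neighborhood of that subset.
Since $I$ is compact, for small $r$ the extension is defined on $B_r\times I$ and has values in $B_1$. For the same reason,
$\omega(\delta)=\delta+\sup\{\norm{\Lambda(\alpha,t)}_p:\alpha\in B_{\min(\delta,r)},\,t\in I\}$ is a modulus.
\end{proof}

\subsection{Discrete approximation}

\begin{proposition}\label{prop:manifold}
If $\D_p$ is an ANR, then it is a Hilbert manifold.
\end{proposition}

\begin{proof}
Since $X$ is connected, $\rho$ takes all small positive values. For small $c>0$ and $n\ge1$, let $\beta_n(c)=nx$, where $\rho(x)=cn^{-1/p}$. Then $\norm{\beta_n(c)}_p=c$. We claim:
\begin{itemize}
\item[$(*)$] if $n_i\to\infty$ and $\beta_{n_i}(c)$ is a summand of $\alpha_i$, then $(\alpha_i)$ does not converge.
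\end{itemize}
Indeed, if it converged, then by Lemma~\ref{lem:split} there would be an $m$ such that, for large $i$, deleting at most $m$ dots from $\alpha_i$ leaves norm less than $c/2$. This is impossible once $n_i>2m$.

By Lemma~\ref{lem:converse}, for each $j\ge1$ there are $c_j>0$ and paths $\gamma_{j,n}:I\to B_{2^{-j-2}}$ from $0$ to $\beta_n(c_j)$, for all $n$.
Let $\kappa:\R\to I$ be continuous, equal to $1$ on $[2,4]$ and to $0$ outside $[1,8]$. For $t\in(0,1]$ put
\[
 \nu_n(t)=\sum_{j\ge1}\gamma_{j,n}(\kappa(2^jt)).
\]
The sum is locally finite, so $\nu_n$ is continuous. Also $\norm{\nu_n(t)}_p\le t/2$, and $\beta_n(c_j)$ is a summand of $\nu_n(t)$ for some $j$ with $2^j\le4/t$.

Let $f$ and $\eps$ be as in Theorem~\ref{thm:torunczyk}. Replacing $\eps(\alpha)$ by $\inf_\beta(\eps(\beta)+W_p(\alpha,\beta))$, we may assume that $\eps$ is $1$-Lipschitz. Define
\[
 g(n,q)=f(n,q)+\nu_n\big(\eps(f(n,q))\big).
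\]
Then $W_p(f,g)\le\frac12\eps\circ f$, and hence $\eps\circ f\ge\frac23\eps\circ g$.
Suppose that $g(n_i,q_i)$ converges, with $n_i\to\infty$. Then $\eps(f(n_i,q_i))$ is bounded away from $0$. So along a subsequence, $\beta_{n_i}(c_j)$ is a summand of $g(n_i,q_i)$ for one fixed $j$. This contradicts $(*)$.
Hence the family $(g(\{n\}\times Q))_n$ is locally finite.

It remains to make these sets disjoint. A compact set meets only finitely many members of a locally finite family. So the above, applied with $f$ independent of $n$, shows that every map $Q\to\D_p$ is a uniform limit of maps that miss a given compact set.
Inductively, move $g(n,\cdot)$ by less than $\min\big(\frac1n,\frac12\min_q\eps(f(n,q))\big)$ so that its image misses the earlier images.
The new family is still locally finite and consists of disjoint compact sets, so it is discrete. Now apply Theorem~\ref{thm:torunczyk}.
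\end{proof}

\subsection{Homotopy groups}

\begin{proposition}\label{prop:homotopy}
If $\Omega$ is an ANR and there is a $p$-collapse, then $\D_p$ is path connected and $\pi_k(\D_p)\cong\check H_k(X,A)$ for $k\ge1$.
\end{proposition}

\begin{proof}
Use the constructions of Section~\ref{sec:models} with $\eps=\frac12$, and fix $\delta_0<r/2$.
By Lemma~\ref{lem:composites}(b), the identity of $\D_p$ factors up to pointed homotopy through $\sigma_{\delta_0}$. Since $Z_{\delta_0}$ is path connected, so is $\D_p$. Also $\sigma_{\delta_0*}$ is injective on $\pi_k$.

By Theorem~\ref{thm:DT} and \eqref{eq:excision}, $\pi_k(Z_\delta)=H_k(X,A^\delta)$. The maps $\sigma_\delta$ commute with the projections $Z_\eta\to Z_\delta$ for $\eta<\delta$. So they induce an injection $\pi_k(\D_p)\to\check H_k(X,A)$.

Let $(z_\delta)_\delta\in\check H_k(X,A)$. For $\delta\le\delta_0$, choose $\eta$ with $\omega(2\eta)<\delta/3$ and put $c_\delta=\tau_{\eta*}z_\eta$.
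By Lemmas~\ref{lem:composites}(a) and~\ref{lem:sigma}(b), $\sigma_{\delta*}c_\delta=z_\delta$. It follows that $\sigma_{\delta_0*}c_\delta=z_{\delta_0}$.
Since $\sigma_{\delta_0*}$ is injective, $c_\delta$ does not depend on $\delta$. This common class maps to $(z_\delta)_\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Parts (a) and (b) follow from Propositions~\ref{prop:anr}, \ref{prop:manifold} and~\ref{prop:homotopy}. They give the ``only if'' part of (c).
If the groups are isomorphic, then the two spaces are weakly homotopy equivalent by Theorem~\ref{thm:moore}. Being ANRs, they are homotopy equivalent. By Theorem~\ref{thm:HS} they are homeomorphic.
\end{proof}

\begin{example}\label{ex:polyhedra}
Let $X$ be a finite connected simplicial complex with a piecewise Euclidean length metric. Let $A$ be a subcomplex, which we may assume is full after subdivision.
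The sum $b$ of the barycentric coordinates of the vertices outside $A$ is comparable to $\rho$. On $\{b<1\}$, multiplying these coordinates by $1-t$ and renormalizing does not increase $b$. This gives a $p$-collapse for every $p$.

So $\oD_p(X,A)$ is determined by $H_*(X,A)$. For instance, $\oD_p(S^1,x_0)\cong S^1\times\ell_2$, and $\oD_p(S^2,x_0)$ is homeomorphic to the projective space of complex Hilbert space.
The pointed spaces $\mathbb{CP}^2$ and $S^2\vee S^4$ have homeomorphic spaces of diagrams, and every acyclic pair gives $\ell_2$.
\end{example}

\section{Homological criteria}

Next we decide when a collapse exists, and show that for finite $p$ a linear bound cannot be avoided.

\subsection{Tame pairs}

\begin{definition}\label{def:tame}
The pair $(X,A)$ is \emph{tame}, with modulus $\omega$, if there is an $r>0$ such that
\[
 H_k(A^\delta,A^\eta)\to H_k(A^{\omega(\delta)},A^{\omega(\eta)})
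\]
is zero for all $k$ and all $0<\eta\le\delta<r$. It is \emph{linearly tame} if it is tame with a modulus $\omega(t)=Ct$.
\end{definition}

\begin{theorem}[\textbf{Criterion for Hilbert manifolds}]\label{thm:criterion}
Assume that $X\setminus A$ has finite covering dimension.
\begin{enumerate}[(a)]
\item $\oD_\infty(X,A)$ is a Hilbert manifold if and only if $X\setminus A$ is an ANR and $(X,A)$ is tame.
\item If $X\setminus A$ is an ANR and $(X,A)$ is linearly tame, then $\oD_p(X,A)$ is a Hilbert manifold for all $p\in[1,\infty]$.
\end{enumerate}
All of these manifolds satisfy the hypotheses of Theorem~\ref{thm:main}.
\end{theorem}

\begin{lemma}\label{lem:collapse-tame}
If $\Omega$ is an ANR and there is a collapse in $\D_p$ with modulus $\omega$, then $(X,A)$ is tame with modulus $4\omega$.
\end{lemma}

\begin{proof}
Let $h$ be the collapse, with radius $r$. For $0<\eta\le\delta<r$, put $\eta'=4\omega(\eta)$ and $\delta'=4\omega(\delta)$.
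The map $(z,t)\mapsto\sigma_{\eta'}(h(e(z),t))$ sends $K^\delta\times I$ into $\SP(K^{\delta'}/K^{\eta'})$ and vanishes on $K^\eta\times I$.
Extending it additively, we see that
\[
 \SP(s_{\eta'}e):\SP(K^\delta/K^\eta)\to\SP(K^{\delta'}/K^{\eta'})
\]
is null-homotopic. For $k\ge1$, apply Theorem~\ref{thm:DT} and Lemma~\ref{lem:sigma}(b). For $k=0$ the groups \eqref{eq:excision} vanish.
\end{proof}

\begin{lemma}\label{lem:tame-collapse}
If $\Omega$ is a finite-dimensional ANR and $(X,A)$ is tame with a $p$-modulus, then there is a $p$-collapse.
\end{lemma}

\begin{proof}
We first deform each dot to a diagram of at most half its norm, using a bounded number of dots. Then we iterate.

Let $n=\dim\Omega$ and $m=n+2$. Let $\omega$ and $r$ be as in Definition~\ref{def:tame}, and take $P,\varphi,\tilde\psi,F$ from Section~\ref{sec:models} with $\eps=\frac12$.
Define positive nondecreasing functions $a_k$ and $b_k$ on $(0,\infty)$, for $0\le k\le n$, by
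\[
 a_0(t)=2t,\quad a_k=\omega\circ a_{k-1},\qquad
 b_n(t)=\frac t{6m},\quad b_{k-1}(t)=\tfrac12\sup\{u:\omega(u)\le b_k(t)\}.
\]
Then $\omega\circ b_{k-1}\le b_k$, and $b_0\le\dots\le b_n\le a_0\le\dots\le a_n$.
Choose $r_1>0$ with $a_n(3r_1)<r$. The simplices of level less than $3r_1$ form a subcomplex $P_0$, which contains $\varphi(\Omega^{r_1})$ by \eqref{eq:level}.

We construct a homotopy $\Phi:P_0\times I\to\SP^mK$, starting at $\tilde\psi$, such that for each $k$-simplex $S$ of level $\lambda$,
\begin{equation}\label{eq:induction}
 \Phi(S\times I)\subset\SP^mK^{a_k(\lambda)},\qquad\Phi(S\times\{1\})\subset\SP^mK^{b_k(\lambda)}.
\end{equation}
For $k=0$, use a path in $K^{2\lambda}$ to the base point.
Let $k\ge1$, and suppose that $\Phi$ is defined over the $(k-1)$-skeleton. The faces of $S$ have level at most $\lambda$. So $\Phi$ maps the $k$-disc $S\times\{0\}\cup\partial S\times I$ into $\SP^mK^{a_{k-1}(\lambda)}$, and maps its boundary into the path connected subspace $\SP^mK^{b_{k-1}(\lambda)}$.
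By \eqref{eq:DP}, \eqref{eq:excision} and tameness, the map
\[
 \pi_k\big(\SP^mK^{a_{k-1}(\lambda)},\SP^mK^{b_{k-1}(\lambda)}\big)\to\pi_k\big(\SP^mK^{a_k(\lambda)},\SP^mK^{b_k(\lambda)}\big)
\]
is trivial. Hence the disc can be deformed in $\SP^mK^{a_k(\lambda)}$, keeping its boundary fixed, into $\SP^mK^{b_k(\lambda)}$. This extends $\Phi$ over $S\times I$ so that \eqref{eq:induction} holds.

Let $\bar e:\SP^mK\to\D_p$ be the additive extension of $e$. For $x\in\Omega^{r_1}$, let $g(x,\cdot)$ be the path $F(x,\cdot)$ followed by the path $\bar e\,\Phi(\varphi(x),\cdot)$.
The function $\omega_1(t)=m\,a_n(3t)$ is a $p$-modulus. By \eqref{eq:level} and \eqref{eq:induction},
\[
 g(x,0)=x,\qquad\norm{g(x,t)}_p\le\omega_1(\rho(x)),\qquad\norm{g(x,1)}_p\le m\,b_n(3\rho(x))=\rho(x)/2.
\]
With $\bar g$ as in Lemma~\ref{lem:add}, put $\alpha_0(x)=x$ and $\alpha_{j+1}(x)=\bar g(\alpha_j(x),1)$. Each $\alpha_j$ is continuous, and $\norm{\alpha_j(x)}_p\le2^{-j}\rho(x)$ by \eqref{eq:sum}.
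Let $h(x,\cdot)$ traverse the path $\bar g(\alpha_j(x),\cdot)$ during the interval $[1-2^{-j},1-2^{-j-1}]$, and let $h(x,1)=0$.
On that interval $\norm{h(x,t)}_p\le\omega_1(2^{-j}\rho(x))$. Thus $h$ is continuous also at $t=1$, and it is a $p$-collapse.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:criterion}}]
If $\D_\infty$ is a Hilbert manifold, then $\Omega$ is an ANR and $(X,A)$ is tame by Lemmas~\ref{lem:converse} and~\ref{lem:collapse-tame}.
The other assertions follow from Lemma~\ref{lem:tame-collapse} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Compact subsets of manifolds}

In a manifold, tameness of a compact set does not depend on how it is embedded.

\begin{corollary}\label{cor:compact}
Let $X$ be a complete connected Riemannian manifold and let $A$ be compact. Then $\oD_\infty(X,A)$ is a Hilbert manifold if and only if the \v Cech cohomology $\check H^*(A;\Z)$ is a finitely generated group.
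\end{corollary}

\begin{proof}
By Theorem~\ref{thm:criterion}, we must show that finite generation is equivalent to tameness.
Each inclusion $(A^\delta,A^\eta)\subset(A^{2\delta},A^{2\eta})$ factors through a compact polyhedral pair.
For such pairs, the universal coefficient sequences show that a composite of two maps that vanish on homology vanishes on cohomology, and vice versa.
So, after changing the modulus, we may use cohomology in Definition~\ref{def:tame}.
Let $M_\delta=H^*(A^\delta)$ and $M=\varinjlim M_\delta=\check H^*(A;\Z)$. The image of $M_\delta$ in $M_{\delta/2}$ is finitely generated.

Assume tameness and fix a small $\delta$. Any element of $M$ is represented by some $c\in M_{\omega(\eta)}$ with $\eta\le\delta$.
The coboundary of $c$ in $H^*(A^{\omega(\delta)},A^{\omega(\eta)})$ restricts to zero in $H^*(A^\delta,A^\eta)$. So the restriction of $c$ to $A^\eta$ extends to $A^\delta$.
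Hence $M_\delta\to M$ is onto, and $M$ is finitely generated.

Conversely, let $M$ be finitely generated, and choose $r$ with $M_r\to M$ onto.
The kernel of $M_\delta\to M$ has finitely generated image in $M_{\delta/2}$, so it maps to zero in some $M_\eta$.
Hence there is a modulus $\omega$ such that the kernel of $M_{\omega(\eta)}\to M$ maps to zero in $M_\eta$ for all small $\eta$.
Let $\eta\le\delta$ be small and let $c\in H^*(A^{\omega(\omega(\delta))},A^{\omega(\omega(\eta))})$.
The associated absolute class vanishes in $M$, and therefore in $M_{\omega(\delta)}$. So the restriction of $c$ to $(A^{\omega(\delta)},A^{\omega(\eta)})$ is the coboundary of some $b\in M_{\omega(\eta)}$.
After subtracting a class from $M_r$, we may assume that $b$ vanishes in $M$, and therefore in $M_\eta$. Thus $c$ restricts to zero on $(A^\delta,A^\eta)$.
\end{proof}

For example, the Warsaw circle and the pseudo-arc give Hilbert manifolds, although neither is locally connected. The Cantor set and the Hawaiian earring do not.

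\subsection{An obstruction for finite exponents}

A ball of fixed radius in $\D_p$ has room for about $\delta^{-p}$ dots at distance $\delta$ from $A$. The next theorem measures this number with cup products.

\begin{theorem}\label{thm:obstruction}
Let $p<\infty$ and $n=\dim(X\setminus A)<\infty$, and suppose that $\oD_p(X,A)$ is an ANR.
Then there are $C\ge1$ and $r>0$ with the following property. Whenever $0<\eta\le\delta<r$, there is an $\eta'\in(0,\eta]$ such that
\[
 H_k(A^\delta,A^{\eta'};\F)\to H_k(A^{C\delta},A^\eta;\F)
\]
is zero for all $k\ge2$.
\end{theorem}

In the rest of this subsection, coefficients are in $\F$.
Let $G\subset E$ be the realizations of the reduced free simplicial $\F$-vector spaces on $S^k\subset D^{k+1}$. They are abelian topological groups, $E$ is contractible, $G$ is a $K(\F,k)$, and $E/G$ is a $K(\F,k+1)$.
Let $\iota\in H^k(G)$ be the fundamental class. Its coboundary $\partial\iota\in H^{k+1}(E,G)$ is pulled back from $(E/G,0)$.

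Given $u\in H^k(L)$, represent it by a map $L\to G$, pointed if $L$ is a complex, and add the values at the points of a configuration.
Pulling back $\iota$ gives a class $\bar u$ on $\Sym^NL=L^N/S_N$, and also on $\SP L$ if $L$ is a complex. This class depends only on $u$ and is natural in $L$.

\begin{lemma}\label{lem:nonzero}
Let $V$ be a closed connected smooth manifold of dimension $k\ge2$, and let $u$ generate $H^k(V)$. Then $\bar u^N\ne0$ in $H^{Nk}(\Sym^NV)$.
\end{lemma}

\begin{proof}
Choose disjoint open coordinate balls $O_1,\dots,O_N$ in $V$, and a pointed map $i:S^k\to G$ with $i^*\iota\ne0$.
For each $a$, the class $u$ is represented by the quotient map $V\to V/(V\setminus O_a)=S^k$ followed by $i$.
We obtain maps $\xi_a:\Sym^NV\to G$ representing $\bar u$, where $\xi_a$ vanishes on the configurations with no point in $O_a$.

So $\xi_1\wedge\dots\wedge\xi_N$ takes the base point as its value unless each ball contains exactly one point. It is therefore the composite of $i\wedge\dots\wedge i$ with the map $q:\Sym^NV\to S^{Nk}$ that collapses the complement of the open cell $O_1\times\dots\times O_N$.
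Hence $\bar u^N$ is the pullback under $q$ of the generator of $H^{Nk}(S^{Nk})$.

The compact polyhedron $\Sym^NV$ is an $Nk$-manifold away from the configurations with a repeated point, and these form a subpolyhedron of codimension $k\ge2$.
So the sum of its $Nk$-simplices is a cycle mod $2$. On this cycle $\bar u^N$ takes the value $1$.
\end{proof}

\begin{lemma}\label{lem:extends}
Let $L'\subset L$ be complexes of dimension at most $n$, and let $T_j\subset\SP L$ consist of the configurations with at most $j$ points outside $L'$.
Let $u\in H^k(L')$, and let $N>jn$ be a power of $2$. Then $\bar u^N\in H^{Nk}(\SP L')$ extends to $T_j$.
\end{lemma}

\begin{proof}
Extend a pointed representative $L'\to G$ of $u$ to a map $L\to E$, and add values to get a map $(T_j,\SP L')\to(E,G)$.
Its composite with the projection to $(E/G,0)$ factors through $(\SP^j(L/L'),0)$, which has dimension at most $jn$.

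Since $N$ is a power of $2$, the class $\iota^N$ is obtained from $\iota$ by iterated Steenrod squares. These commute with coboundaries, so $\partial(\iota^N)$ is pulled back from $(E/G,0)$.
Hence $\partial(\bar u^N)\in H^{Nk+1}(T_j,\SP L')$ is pulled back from a complex of dimension less than $Nk+1$. So it is zero, and $\bar u^N$ extends.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:obstruction}}]
Take $r$, $\omega$ and $\Lambda$ from Lemma~\ref{lem:converse}, and use the resulting collapse in the constructions of Section~\ref{sec:models}, with $\eps=\frac12$.
Put $C=3(2n)^{1/p}/r$. Since $\Omega$ contains an arc, $n\ge1$ and $C\ge3$.
Given $0<\eta\le\delta<r$, choose $\eta'>0$ with $\omega(2\eta')<\eta/3$.
Let $N$ be the power of $2$ with $\frac12(r/\delta)^p<N\le(r/\delta)^p$, and let $j=\lfloor(3/(C\delta))^p\rfloor$. Then $jn<N$.

Let $L'\subset L$ be the $n$-skeleta of $K^{C\delta}/K^\eta\subset K/K^\eta$, and define $T_j$ as in Lemma~\ref{lem:extends}.
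Since $\dim P\le n$, the map $s_\eta$ has values in $L$. A diagram in $B_1$ has at most $j$ dots outside $A^{C\delta/3}$. Therefore
\begin{equation}\label{eq:few}
 \sigma_\eta(B_1)\subset T_j.
\end{equation}

Suppose that the map in the statement is nonzero for some $k\ge2$.
By Thom's theorem \cite{Th}, every mod $2$ homology class is the image of the fundamental class of a closed smooth manifold.
Using Lemma~\ref{lem:sigma}(b) and passing to a component, we find a closed connected smooth $k$-manifold $V$, a map $v:V\to K^\delta/K^{\eta'}$ and a class $u\in H^k(L')$ such that $w=s_\eta ev:V\to L'$ satisfies $w^*u\ne0$.

For $y\in V$, the diagram $\tau_{\eta'}(v(y))$ is either one dot in $\Omega^\delta$ or has norm at most $\omega(2\eta')$. In both cases its norm is at most $\delta$. Since $N^{1/p}\delta\le r$, we get a map
\[
 \Psi:\Sym^NV\to B_r,\qquad\Psi(y_1,\dots,y_N)=\sum_{a=1}^N\tau_{\eta'}(v(y_a)).
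\]
By Lemma~\ref{lem:composites}(a), $\sigma_\eta\Psi(y_1,\dots,y_N)=\sum_aw(y_a)\in\SP L'$. So $(\sigma_\eta\Psi)^*\bar u^N\ne0$ by Lemma~\ref{lem:nonzero}.

On the other hand, $\Lambda$ contracts $\Psi$ within $B_1$. By \eqref{eq:few}, $\sigma_\eta\Psi$ is null-homotopic in $T_j$. Since $\bar u^N$ extends to $T_j$ by Lemma~\ref{lem:extends}, we get $(\sigma_\eta\Psi)^*\bar u^N=0$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:chambers}
Choose a continuous function $w:I\to[0,\infty)$ that vanishes exactly at $0$ and $1$, such that for each $i\ge1$ we have $w(2^{-i})=8^{-i}$ and $w=2^{-i}$ on the middle half of $[2^{-i},2^{1-i}]$. The surface of revolution
\[
 A=\{(t,y)\in I\times\R^2:|y|=w(t)\}\subset\R^3
\]
is a topological sphere. It bounds a chain of chambers joined by narrow necks. By Corollary~\ref{cor:compact}, $\oD_\infty(\R^3,A)$ is a Hilbert manifold.

Suppose that $\oD_p(\R^3,A)$ is an ANR for some $p<\infty$, and take $C$ and $r$ from Theorem~\ref{thm:obstruction}.
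Let $\Sigma_i$ be the boundary of the chamber $\{2^{-i}\le t\le2^{1-i},\ |y|\le w(t)\}$, and let $c_i$ be the midpoint of its axis.
For $i\ge2$ the sphere $\Sigma_i$ lies in $A^\delta$, where $\delta=2\cdot8^{1-i}$, while $\rho(c_i)$ and $\rho(c_{i-1})$ are at least $2^{-i-2}$.
Fix $i$ so large that $\delta<r$ and $C\delta<2^{-i-2}$. Choose $\eta\le\delta$ so that $A^\eta$ misses the segment from $c_i$ to $c_{i-1}$.

By Theorem~\ref{thm:obstruction}, $\Sigma_i$ is homologous mod $2$ in $A^{C\delta}\subset\R^3\setminus\{c_i,c_{i-1}\}$ to a cycle in $A^\eta$.
Such a cycle has equal mod $2$ winding numbers about $c_i$ and $c_{i-1}$. But those of $\Sigma_i$ are $1$ and $0$.
So $\oD_p(\R^3,A)$ is not an ANR for any finite $p$.
\end{example}

\section{Classical persistence diagrams}

We finish with the half-plane. Changing the norm on $\R^2$ changes $W_p$ by at most a constant factor, so we use the Euclidean norm.

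\subsection{Countable and finite diagrams}

\begin{proposition}\label{prop:convex}
Let $X$ be a closed convex subset of a separable Banach space, and let $A$ be star-shaped about a point $a\in A$. Then $\oD_p(X,A)$ is homeomorphic to $\ell_2$ for all $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
The set $\Omega$ is open in a convex set, so it is an ANR.
The homotopy $h(x,t)=(1-t)x+ta$ satisfies $\rho(h(x,t))\le(1-t)\rho(x)$. So it is a $p$-collapse, and it contracts $X$ and each $A^\delta$.
By Theorem~\ref{thm:main}, $\D_p$ is a connected Hilbert manifold with trivial homotopy groups. It is therefore contractible, and Theorem~\ref{thm:HS} applies.
\end{proof}

This covers $(\R^2_\leq,\Delta)$. It also covers diagrams of rectangles in $d$-parameter persistence, where $X=\{(x,y)\in\R^d\times\R^d:x\le y\}$ and $A$ consists of the degenerate rectangles.
To locate the finite diagrams, we use the uniqueness of sets with the finite-dimensional compact absorption property.

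\begin{theorem}[see Chapman \cite{Ch}]\label{thm:cap}
Let $M$ be a metric space homeomorphic to $\ell_2$, and let $M_1\subset M_2\subset\cdots$ be finite-dimensional compact subsets.
Suppose that for every finite-dimensional compact $C\subset M$, every $m$ and every $\eps>0$, there is an embedding of $C$ into some $M_n$ that fixes $C\cap M_m$ and moves each point by less than $\eps$.
Then the pair $(M,\bigcup_nM_n)$ is homeomorphic to $(\ell_2,\ell_2^f)$.
\end{theorem}

\begin{theorem}\label{thm:classical}
For every $p\in[1,\infty]$, the pair $(\oD_p(\R^2_\leq,\Delta),D(\R^2_\leq,\Delta))$ is homeomorphic to $(\ell_2,\ell_2^f)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:convex}, $\D_p\cong\ell_2$. Rotate so that $X=\R\times[0,\infty)$ and $\rho$ is the second coordinate.
Let $M_n$ consist of the diagrams with at most $n$ dots, all in $[-n,n]\times(0,n]$. This is the $n$th symmetric product of a compact polyhedron, so it is compact and finite dimensional. The union of the $M_n$ is $D(X,A)$.

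Let $C$, $m$ and $\eps$ be as in Theorem~\ref{thm:cap}.
For $\lambda\ge0$, let $E_\lambda(\alpha)$ be obtained by lowering every dot of $\alpha$ by $\lambda$ and deleting those that reach $A$. By Lemma~\ref{lem:add}, this is continuous in $(\alpha,\lambda)$.
So there is an $\eta\in(0,1)$ with $W_p(E_\lambda(\alpha),\alpha)<\eps/2$ for all $\alpha\in C$ and $\lambda\le\eta$. Put
\[
 \lambda(\alpha)=\min\big(\eta,\,2W_p(\alpha,M_m)\big).
\]
If $\lambda(\alpha)=0$, then $\alpha\in M_m$.
If $0<\lambda(\alpha)<\eta$, then $\alpha$ has a matching of cost less than $\lambda(\alpha)$ with an element of $M_m$. The dots matched to $A$ are deleted, so $E_{\lambda(\alpha)}(\alpha)\in M_{m+1}$.
Finally, by Lemma~\ref{lem:split} and compactness, the dots of height at least $\eta$ are uniformly bounded in number and position over $C$.
Hence there is one $n$ with $E_{\lambda(\alpha)}(\alpha)\in M_n$ for all $\alpha\in C$.

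Choose an embedding $(c_1,\dots,c_k):C\to[1,2]^k$, let $c_0=1$, and define
\[
 f(\alpha)=E_{\lambda(\alpha)}(\alpha)+\sum_{i=0}^k\big(n+1+i,\ \theta\lambda(\alpha)c_i(\alpha)\big),
\]
where $0<\theta<\min(1,\eps)/(4k+4)$. This map is continuous, has values in $M_{n+k+1}$, fixes $C\cap M_m$, and moves points by less than $\eps$.
If $\lambda(\alpha)>0$, then the dots of $f(\alpha)$ with first coordinate greater than $n$ determine $\alpha$. If $\lambda(\alpha)=0$, then there are no such dots and $f(\alpha)=\alpha$.
So $f$ is injective, and Theorem~\ref{thm:cap} applies.
\end{proof}

\subsection{Means}

The homeomorphism provides a continuous way to average diagrams. For $p>1$, no continuous way can be stable.

\begin{proposition}\label{prop:means}
For every $p\in[1,\infty]$, the space $\oD_p(\R^2_\leq,\Delta)$ has a mean that sends pairs of finite diagrams to finite diagrams.
If $p>1$, then for every mean $\mu$ and all $\eps,R>0$ there are finite diagrams $\alpha$ and $\beta$ with
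\[
 W_p(\alpha,\beta)<\eps\qquad\text{and}\qquad W_p(\mu(\alpha,\beta),\alpha)\ge R.
\]
\end{proposition}

\begin{proof}
For the first claim, transport the midpoint map of $\ell_2$ using Theorem~\ref{thm:classical}.

For the second, identify $\R^2$ with $\mathbb C$ and choose $c\in\R^2_\leq$ with $\rho(c)=4R$. For $\zeta\in S^1$, let $\alpha_\zeta$ consist of the $N$ dots $c+Rz$ with $z^N=\zeta$.
Any two of these diagrams are within $\pi RN^{1/p-1}$ of each other, which is less than $\eps$ for large $N$.

Suppose that $W_p(\mu(\alpha_\zeta,\alpha_\xi),\alpha_\zeta)<R$ for all $\zeta$ and $\xi$.
Then $\mu(\alpha_\zeta,\alpha_\xi)$ has exactly $N$ dots $x$ with $0<|x-c|<2R$. These satisfy $\rho>2R$, and all other dots satisfy $\rho<R$.
So the product of the $N$ numbers $x-c$ defines a continuous symmetric map $\Pi:S^1\times S^1\to\mathbb C\setminus\{0\}$.
By symmetry, $\Pi$ has the same winding number along both factors, so its winding number along the diagonal is even.
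But $\Pi(\zeta,\zeta)=(-1)^{N+1}R^N\zeta$, a contradiction.
\end{proof}

In particular, for $p>1$, no homeomorphism from $\oD_p(\R^2_\leq,\Delta)$ onto a convex subset of a normed space is uniformly continuous in both directions.

\end{document}
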